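\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\corners}[1]{$\ulcorner$\textsf{#1}$\urcorner$}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\true}{\mathrm{true}}
\newcommand{\ol}{\overline}

\title{A Short Proof of the Existence and Disjunction Properties in Structural Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saving proved that the intuitionistic theory of a well-pointed Heyting pretopos has the existence and disjunction properties, and that it keeps them when any selection from fourteen further axioms and schemes is added. These include Full Separation and Replacement of Contexts. We give a shorter proof of the whole theorem, under the same metatheoretic hypothesis. We again use a slash over the Freyd cover, but we build every witness directly over a single definable object. This removes the need for set-like classes, their quotients by isomorphism, and descent.
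\end{abstract}

\tableofcontents

\section{Outline}

Section~\ref{sec:intro} gives the background, separates what is borrowed from what is new, and fixes the metatheory.

Section~\ref{sec:logic} describes the language, provides names for definable objects, and lists the axioms. It ends with Saving's result, Theorem~\ref{thm:main}.

Section~\ref{sec:slash} defines the Freyd cover and the slash. Its last result, Theorem~\ref{thm:criterion}, reduces the main theorem to the assertion that each axiom is slashed.

Section~\ref{sec:verify} proves that assertion, first for the base theory and then for the predicative, impredicative and classical axioms. A few remarks close the paper.

\section{Introduction}\label{sec:intro}

\subsection{Quine Corners}

As in \cite{Shulman,Saving}, English text between the marks \corners{\,} stands for its formalization.

\subsection{The existence and disjunction properties}

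\begin{definition}
A theory has the \textbf{disjunction property} if, whenever it proves a disjunction of two sentences, it proves one of them.
\end{definition}

The existence property asks in the same way that provable existence statements have definable witnesses; see Definition~\ref{def:EP}. A standard tool for both is Kleene's slash \cite{Kleene}, which Friedman extended to higher-order systems \cite{Friedman73}. Myhill obtained both properties for intuitionistic ZF with Replacement \cite{Myhill}, while Friedman and \v{S}\v{c}edrov showed that the existence property fails with Collection \cite{FS}. Freyd found a categorical proof for higher-order arithmetic by gluing (see \cite{LS}), and \v{S}\v{c}edrov and Scott identified it with Friedman's \cite{SS}.

\subsection{Structural Set Theory}

Structural set theories axiomatize the category of sets. They begin with Lawvere \cite{Lawvere}, and constructive versions are due to Palmgren \cite{Palmgren} and Shulman \cite{Shulman}. Saving \cite{Saving} formulated the existence property for these theories and proved Theorem~\ref{thm:main}. His is the only earlier proof we know.

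He interprets the language by a slash over the Freyd cover. An object of the cover has a syntactic half, which is a definable set, and a semantic half, which is an actual set mapping to the definable elements of the first. The hard part is to verify the stronger axioms. Saving restates them as saying that certain classes of rigid structures are small, and proves that smallness passes to the slash \cite[Section 5.2]{Saving}. Since a structure has many isomorphic syntactic halves, this involves quotients of classes by isomorphism and descent along regular epimorphisms. For $W$-types he also needs a presentation by a class of trees.

We keep his interpretation and drop this apparatus. We first name the object that an axiom provides, and then build a semantic half over that one name. The main case is Replacement of Contexts (Proposition~\ref{prop:rep}). There we record each fibre by a map into the definable elements of the named \emph{total} family. This record forgets how the fibre itself was named, so no isomorphic copies have to be identified. We also replace the theory of definitional extensions \cite[Section 3.6]{Saving} by one Henkin-style chain of contexts.

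Our arguments for the base theory, infinity, the induction schemes and the classical axioms are essentially Saving's. The formulas for dependent products and the subobject classifier are the usual ones for Artin gluing \cite{Wraith,LS}. That gluing preserves $W$-types is due to Moerdijk and Palmgren \cite{MP}. We derive the case we need from a lemma of Gambino and Hyland \cite{GH}, whose proof we include, by pulling back algebras as in \cite{HJ}. No result of \cite{Saving} is assumed. We quote only the basic facts about well-pointed categories in Section~\ref{sec:base}, which Saving also uses.

\subsection{A note on the metatheory}\label{sec:meta}

A consistent recursive extension of Heyting arithmetic with the disjunction property cannot prove that it has that property \cite{Friedman75}, so some hypothesis beyond the theory $T$ under study is needed. We use the one in \cite[Sections 2.4 and 4.2]{Saving}:
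\begin{quote}
There is a small category $\cS$ which is a model of $T$ and has a parametrized natural numbers object whose elements are exactly the numerals.
\end{quote}
We identify an object of $\cS$ with its set of global elements, and speak of \textbf{ambient} sets and functions. The sets of a transitive model of ZFC will serve for every $T$ below. Our reasoning about $\cS$ is constructive.

\section{Logic and Axioms}\label{sec:logic}

\subsection{The Language and the Existence Property}

We use intuitionistic logic in the language of categories \cite[Definition 3.1]{Shulman}. There is a sort of objects, and a sort of arrows $X\to Y$ for each pair of objects. Arrow terms are built by identities and composition, and the atomic formulas are equations between parallel arrows. A \textbf{context} is a finite list of variables in which each arrow comes after its source and target.

Let $\Theta$ extend a context, whose variables we call parameters. An \textbf{isomorphism} $\theta\cong\theta'$ between two instances of $\Theta$ consists of isomorphisms $\theta_X\to\theta'_X$, one for each object variable $X$ of $\Theta$, which commute with the arrows of $\Theta$. Identities are used at the parameters. By induction on formulas, isomorphic instances provably satisfy the same formulas. We write $\exists!\Theta\,\phi$ to say that $\phi$ has a solution and that there is exactly one isomorphism between any two solutions. If $\Theta$ contains only arrows, this is ordinary unique existence.

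\begin{definition}[Saving]\label{def:EP}
$T$ has the \textbf{existence property} if, whenever it proves a sentence $\exists\Theta\,\phi(\Theta)$, there are a context $\Xi$, a formula $Q(\Xi)$ and an instance $c$ of $\Theta$ by terms in $\Xi$ such that
\[T\vdash\exists!\Xi\,Q\qquad\text{and}\qquad T\vdash\exists\Xi\,(Q\land\phi(c)).\]
\end{definition}

\subsection{Names}

Let $T$ have a decidable set of axioms and prove that there is a terminal object. We define increasing contexts $\Xi_n$ and formulas $Q_n(\Xi_n)$. Let $\Xi_0$ consist of one object variable $1$, and let $Q_0$ be \corners{$1$ is terminal}. Enumerate all derivations recursively, each infinitely often. Suppose the $n$th derives a formula $\exists!\Theta\,\psi$ from $T$ and $Q_k$ in context $\Xi_k$, for some $k\le n$. Then, taking the variables of $\Theta$ to be fresh, put
\[\Xi_{n+1}=(\Xi_n,\Theta),\qquad Q_{n+1}=Q_n\land\psi.\]
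Otherwise change nothing.

The variables of the $\Xi_n$ are called \textbf{names}. We write $\vdash\phi$, and call $\phi$ \textbf{provable}, if $\phi$ follows from $T$ and $Q_n$ in context $\Xi_n$ for some $n$. This relation is recursively enumerable.

\begin{lemma}\label{lem:names}
\begin{enumerate}
\item[(a)] If $\vdash\exists!\Theta\,\psi$, then $\vdash\psi(c)$ for some list of names $c$.
\item[(b)] $T\vdash\exists!\Xi_n\,Q_n$ for every $n$.
\item[(c)] Each $Q_n$ has a solution in $\cS$, and every such solution extends to one of $Q_{n+1}$. In particular, $\bot$ is not provable.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (c) and the existence half of (b) hold by construction. For uniqueness we use induction on $n$ and argue in $T$. Let $(\xi,\theta)$ and $(\xi',\theta')$ satisfy $Q_n\land\psi$, and let $\tau$ be the unique isomorphism $\xi\cong\xi'$. Keep the objects of $\theta$ and transport its arrows along $\tau$. This gives $(\xi',\theta'')\cong(\xi,\theta)$, so $\psi(\xi',\theta'')$ holds. Every isomorphism $(\xi,\theta)\cong(\xi',\theta')$ extends $\tau$. Such isomorphisms therefore correspond to isomorphisms $\theta''\cong\theta'$ with parameters $\xi'$, and there is exactly one of those.
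\end{proof}

To \textbf{name} something is to apply (a). Any structure that provably exists and is specified by a universal property can be named.

\subsection{Axioms}

We write $x\in A$ for $x:1\to A$. A formula is \textbf{bounded} if its quantifiers range over elements and its equations are between elements. All schemes allow parameters.

\subsubsection{Well-pointed Heyting Pretopos}\label{sec:base}

The base theory describes a Heyting pretopos in which $1$ is a strong generator and is indecomposable, projective and not initial. We use the following equivalent axioms, in addition to those for a category.
\begin{itemize}
\item[B1] There are a terminal object and pullbacks.
\item[B2] A monomorphism which is surjective on elements is invertible.
\item[B3] The subset $\{x\in A\mid\phi(x)\}$ exists for bounded $\phi$.
\item[B4] For all $A,B$ there are injections $i:A\to S$ and $j:B\to S$ such that $ia=jb$ never holds and each element of $S$ is some $ia$ or some $jb$.
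\item[B5] For each equivalence relation $R$ on $A$ there is a surjection $q:A\to S$ such that $qa=qa'\leftrightarrow aRa'$ for all $a,a'\in A$.
\end{itemize}
Indeed, B1--B3 axiomatize the Heyting categories that are well-pointed in this sense \cite[Proposition 5.1]{Shulman}. In such a category, equality of arrows, monomorphisms, regular epimorphisms, and inclusions and finite unions of subobjects are all detected on elements \cite[Sections 4--5]{Shulman}. So B4 and B5 say that disjoint sums and effective quotients exist. By B2 and B3, a bounded relation that is total and single-valued is the graph of an arrow.

\subsubsection{Predicative Axioms}

\begin{itemize}
\item[P1] Infinity: there is $(N,0,s)$ such that, for all $a:A\to B$ and $t:B\to B$, exactly one $h:A\times N\to B$ satisfies $h(x,0)=ax$ and $h(x,sn)=th(x,n)$.
\item[P2] Full Induction: P1, and induction on $N$ for all formulas.
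\item[P3] Full Well-founded Induction: a formula that is progressive for a well-founded relation $\prec$ on $A$ holds throughout $A$. Here $\phi$ is \textbf{progressive} if $\forall x\,((\forall y\prec x\ \phi(y))\to\phi(x))$, and $\prec$ is \textbf{well-founded} if every progressive subset of $A$ is all of $A$.
\item[P4] Cartesian Closure: exponentials exist.
\item[P5] Local Cartesian Closure: each $q:Y\to B$ has a \textbf{dependent product} along each $f:B\to A$. This is an arrow $\pi:E\to A$ with an arrow $\ev:E\times_AB\to Y$ over $B$, such that every $g:Z\times_AB\to Y$ over $B$ equals $\ev\circ(h\times_AB)$ for exactly one $h:Z\to E$ over $A$.
\item[P6] $W$-types: P5, and for each $f:B\to A$ the functor $PY=\sum_{a\in A}Y^{f^{-1}(a)}$ has an initial algebra. Here $PY$ is the dependent product of $B\times Y\to B$ along $f$.
\item[P7] Replacement of Functions: let $A$ and $B$ lie over $U$. If for each $u\in U$ exactly one arrow $f$ between the fibres $A_u\subseteq A$ and $B_u\subseteq B$ satisfies $\phi(u,f)$, then these arrows are the restrictions of an arrow $A\to B$ over $U$.
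\item[P8] Replacement of Contexts: if $\forall u\in U\,\exists!\Theta\,\phi(u,\Theta)$, then there is a $\Theta$-family over $U$ whose fibre at each $u$ satisfies $\phi(u,-)$.
\end{itemize}

In P8, a \textbf{$\Theta$-family} $\Phi$ has an object $\Phi_X\to U$ for each object $X$ mentioned in $\Theta$, and an arrow $\Phi_g:\Phi_X\to\Phi_Y$ over $U$ for each arrow variable $g:X\to Y$ of $\Theta$. For a parameter $K$ we require $\Phi_K=U\times K$. Arrows $i_X:\theta_X\to\Phi_X$ \textbf{exhibit $\theta$ as the fibre at $u$} if each $i_X$ is a pullback of $u$, if $\Phi_g\,i_X=i_Y\,\theta_g$ for each $g$, and if $i_K=(u,1_K)$ for parameters $K$.

Like Saving, we use P7 in the equivalent form of \textbf{unique choice}:
\[\forall x\in A\,\exists!y\in B\ \phi(x,y)\ \to\ \exists f:A\to B\ \forall x\in A\ \phi(x,fx).\]
This follows from P7 applied to $A$ and $A\times B$ over $A$. Conversely, it gives P7 when applied to the relation \corners{the arrow specified on the fibre containing $x$ sends $x$ to $y$}. Unique choice is also the case $\Theta=(y:1\to B)$ of P8.

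\subsubsection{Impredicative Axioms}

\begin{itemize}
\item[I1] There is a subobject classifier.
\item[I2] Full Separation: $\{x\in A\mid\phi(x)\}$ exists for every formula $\phi$.
\end{itemize}

\subsubsection{Classical Axioms}

\begin{itemize}
\item[C1] Markov's Principle: P1, and $\neg\forall n\,(fn=0)\to\exists n\,(fn=1)$ for all $f:N\to2$.
\item[C2] $\neg\neg\forall A,B\ \forall f,g:A\to B\ (f=g\lor f\ne g)$.
\item[C3] $\neg\neg\forall\Delta\,(\phi\lor\neg\phi)$, for every formula $\phi(\Delta)$.
\item[C4] $\neg\neg$\corners{Every object is projective}.
\end{itemize}

\subsection{The Main Theorem}

\begin{theorem}[Saving {\cite[Theorem 3.9.1]{Saving}}]\label{thm:main}
Let $T$ consist of the base theory and any selection from P1--P8, I1--I2 and C1--C4. Then $T$ has the existence property and the disjunction property.
\end{theorem}

From now on we fix such a $T$, and a model $\cS$ as in Section~\ref{sec:meta}.

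\section{The Freyd Cover and the Slash}\label{sec:slash}

\subsection{The Freyd Cover}

Let $\cC$ be the category whose objects are the object names and whose arrows are the terms built from names, modulo provable equality. If provably exactly one arrow has some property, then exactly one arrow of $\cC$ provably has it, by Lemma~\ref{lem:names}(a). We code syntax by numbers. Since $\cS$ has quotients and standard natural numbers, $\cC$ is an internal category of $\cS$. In particular, each $\Gamma K=\cC(1,K)$ is an ambient set.

\begin{definition}
An object $A$ of the \textbf{Freyd cover} $\cF$ consists of an object name $\bar A$, an ambient set $|A|$, and an ambient function $|A|\to\Gamma\bar A$, written $x\mapsto\bar x$. An arrow $f:A\to B$ consists of an arrow $\bar f:\bar A\to\bar B$ of $\cC$ and an ambient function $|f|:|A|\to|B|$, written $x\mapsto fx$, such that
\[\ol{fx}=\bar f\bar x\qquad\text{for all }x\in|A|.\]
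\end{definition}

An arrow is monic, or invertible, if both its components are. The name $1$ with a one-point set is a terminal object of $\cF$. Arrows $1\to A$ amount to elements of $|A|$, and we identify the two.

\subsection{The Slash}

A \textbf{sentence} will now be a formula whose free variables have been given values in $\cF$. It is \textbf{true} if it holds in the category $\cF$ in the ordinary sense. It is provable, still written $\vdash\phi$, if it becomes so when each parameter is replaced by its barred component.

\begin{definition}
The relation $\Vdash\phi$, read ``$\phi$ is \textbf{slashed}'', is defined by recursion.
\begin{itemize}
\item An equation, $\top$ or $\bot$ is slashed if it is true.
\item $\phi\land\psi$ is slashed if both parts are, and $\phi\lor\psi$ if one of them is.
\item $\Vdash\exists v\,\phi(v)$ if $\Vdash\phi(c)$ for some $c$ in $\cF$ of the sort of $v$.
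\item $\Vdash\phi\to\psi$ if $\vdash\phi\to\psi$, and $\Vdash\phi$ implies $\Vdash\psi$.
\item $\Vdash\forall v\,\phi(v)$ if $\vdash\forall v\,\phi(v)$, and $\Vdash\phi(c)$ for all $c$ in $\cF$ of the sort of $v$.
\end{itemize}
\end{definition}

Thus a provable sentence $\forall\Delta\,(\alpha\to\beta)$ is slashed exactly when $\Vdash\alpha(c)$ implies $\Vdash\beta(c)$ for every instance $c$ of $\Delta$ in $\cF$. We use this constantly.

\begin{lemma}[Soundness]\label{lem:sound}
Slashed sentences are provable, and they are closed under intuitionistic deduction.
\end{lemma}

\begin{proof}
Induction on formulas gives the first claim. It also shows that the slash depends only on the values of terms in $\cF$, which justifies substitution and the rules for equality. Now use induction on a natural deduction in a context, to show that any assignment slashing its hypotheses slashes its conclusion. The clauses are those for ordinary truth, except that introducing $\to$ or $\forall$ also requires the conclusion to be provable. It is provable, because the hypotheses are and the deduction applies to them.
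\end{proof}

\begin{lemma}[Definability]\label{lem:def}
For each formula $\phi$, the condition $\Vdash\phi(c)$ on $c$ is definable in $\cS$. If $\phi(x)$ is bounded, with $x\in A$ and the other parameters fixed, then $\Vdash\phi(x)$ is a bounded condition on $x\in|A|$.
\end{lemma}

\begin{proof}
An object or arrow of $\cF$ is a finite list of ambient elements, sets and functions, so quantifiers over $\cF$ can be written in $\cS$. Provability is an arithmetical, hence bounded, condition on the barred components. The first claim follows by induction on $\phi$. For bounded $\phi$, the remaining quantifiers and equations concern only elements of sets $|B|$.
\end{proof}

So the schemes that hold in $\cS$ may be applied to the slash. Sets and functions that we define by bounded conditions are ambient by B1--B5 in $\cS$, and we use this without comment.

Call a formula \textbf{coherent} if it is built from equations by $\top,\bot,\land,\lor,\exists$. For example, being an isomorphism is coherent. By definition, a coherent sentence is slashed exactly when it is true.

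\begin{lemma}[Transfer]\label{lem:transfer}
Let $\beta$ be coherent, and suppose every slashed instance of $\alpha$ is true. If $\forall\Delta\,(\alpha\to\beta)$ is provable and true, then it is slashed. The same holds for $\forall\Delta\,(\alpha\to\exists!h\,\beta)$, where $h$ is an arrow variable.
\end{lemma}

\begin{proof}
If $\alpha(c)$ is slashed then it is true, so $\beta(c)$ is true and hence slashed. For the second claim, apply the first to $\alpha\to\exists h\,\beta$ and to $\alpha\land\beta(h)\land\beta(h')\to h=h'$, and use soundness.
\end{proof}

The universal properties in B1, P1 and P4--P6 have this second form. In them, $\alpha$ consists of equations and of statements that auxiliary diagrams are pullbacks (including products) or dependent products. Lemma~\ref{lem:limits} and Proposition~\ref{prop:pi} verify the hypothesis on $\alpha$ for such statements before it is needed.

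\subsection{The Criterion}

\begin{theorem}\label{thm:criterion}
If every axiom of $T$ is slashed, then $T$ has the existence and disjunction properties.
\end{theorem}

\begin{proof}
By soundness, every theorem of $T$ is slashed. If $T\vdash\exists\Theta\,\phi$, then $\Vdash\phi(c)$ for some $c$ in $\cF$. So $\phi(\bar c)$ follows from $T$ and some $Q_n$, where $\bar c$ is represented by terms in $\Xi_n$. By Lemma~\ref{lem:names}(b), the data $\Xi_n$, $Q_n$ and $\bar c$ satisfy Definition~\ref{def:EP}.

If $T\vdash\phi\lor\psi$, then one disjunct is slashed, so it follows from $T$ and some $Q_n$. It contains no names and $T\vdash\exists\Xi_n\,Q_n$, so it follows from $T$.
\end{proof}

\section{The Axioms are Slashed}\label{sec:verify}

Each axiom of $T$ is provable and holds in $\cS$. To slash it, we fix its parameters in $\cF$, assume that its hypothesis is slashed, and slash its conclusion. The hypothesis, and therefore the conclusion, is then already provable. When an axiom mentions $1$, $N$ or another object given by a universal property, soundness and isomorphism invariance let us use any slashed choice of that object.

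\subsection{Axioms of a Well-Pointed Heyting Pretopos}

By transfer, the category axioms and \corners{$1$ is terminal} are slashed. So is \corners{$m$ is monic}, whenever $\bar m$ is provably monic and $|m|$ is injective.

\begin{lemma}\label{lem:limits}
A commuting square in $\cF$ is a slashed pullback if it is provably a pullback and its ambient part is a pullback. Every cospan has such a square, and every slashed pullback is a true one. \textup{[B1]}
\end{lemma}

\begin{proof}
Given such a square and a cone with vertex $Z$, the two components of the cone have unique factorizations $\bar h$ and $|h|$. For $z\in|Z|$, the elements $\ol{hz}$ and $\bar h\bar z$ have the same projections, so they are equal. Hence the square is a true pullback, and transfer applies.

To build such a square, name a pullback of the barred cospan, take the pullback of the ambient cospan, and put $\ol{(a,b)}=(\bar a,\bar b)$. By soundness, any slashed pullback of this cospan is slashed to be isomorphic to ours. That statement is coherent, so it is true.
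\end{proof}

\begin{lemma}
$\Vdash$ \corners{Every surjective monomorphism is invertible}. \textup{[B2]}
\end{lemma}

\begin{proof}
If $m$ is slashed to be monic and surjective, then $\bar m$ is provably invertible and $|m|$ is a bijection. So both components have inverses, and hence $m$ does.
\end{proof}

\begin{lemma}\label{lem:sep}
Suppose $\{x\in A\mid\phi(x)\}$ provably exists, and that $X=\{x\in|A|:{}\Vdash\phi(x)\}$ is an ambient set. Then the existence of the subset is slashed. This applies to every bounded $\phi$. \textup{[B3]}
\end{lemma}

\begin{proof}
Name the subset $\bar m:\bar S\to\bar A$, and let $|m|$ be the inclusion of $|S|=X$. For $x\in X$ we have $\vdash\phi(x)$, so $\bar x$ factors uniquely through $\bar m$. These factorizations define $|S|\to\Gamma\bar S$ and make $m$ a slashed monomorphism. The equivalence $\phi(x)\leftrightarrow\exists y\in S\,(my=x)$ provably holds for all $x$, and each side is slashed exactly when $x\in X$. So its universal closure is slashed. The last claim follows from Lemma~\ref{lem:def}.
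\end{proof}

\begin{lemma}
The axioms for sums and quotients are slashed. \textup{[B4, B5]}
\end{lemma}

\begin{proof}
For B4, name the sum $(\bar S,\bar\imath,\bar\jmath)$ of $\bar A$ and $\bar B$. Put $|S|=|A|+|B|$, with $\ol{ia}=\bar\imath\bar a$ and $\ol{jb}=\bar\jmath\bar b$.

For B5, a slashed equivalence relation $R$ is provably one, and it induces an ambient equivalence relation on $|A|$. Name the quotient $\bar q:\bar A\to\bar S$, let $|q|:|A|\to|S|$ be the ambient quotient, and put $\ol{qa}=\bar q\bar a$. This is well defined because $\Vdash aRa'$ implies $\vdash aRa'$.

In both cases the required properties are universally quantified implications between coherent statements about elements. They are provable and true, so transfer applies.
\end{proof}

\subsection{Predicative Axioms}

\begin{proposition}
If $T$ contains Infinity or Full Induction, then that axiom is slashed. \textup{[P1, P2]}
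\end{proposition}

\begin{proof}
Name $(\bar N,\bar0,\bar s)$, let $|N|$ be the ambient natural numbers, and put $\bar n=\bar s^n\bar0$. Given $a$ and $t$ as in P1, the recursion equations have a unique solution in each component. Induction on $n$ gives $\ol{h(x,n)}=\bar h(\bar x,\bar n)$, so the two solutions form an arrow. Transfer gives P1.

For P2, suppose $\phi(0)$ and $\forall n\,(\phi(n)\to\phi(sn))$ are slashed. Induction in $\cS$ gives $\Vdash\phi(n)$ for all $n\in|N|$, and $\forall n\,\phi(n)$ is provable.
\end{proof}

\begin{proposition}
If $T$ contains Full Well-founded Induction, then that scheme is slashed. \textup{[P3]}
\end{proposition}

\begin{proof}
Let $\prec$ be a relation on $A$ that is slashed to be well-founded. It induces an ambient relation on $|A|$. If $\vdash\forall x\in A\,\psi(x)$, then \corners{$\psi$ is progressive} is slashed exactly when the condition $\Vdash\psi(x)$ is progressive on $|A|$, since all the provability requirements are met. We use this twice.

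Let $X\subseteq|A|$ be a progressive ambient subset. Then $(\bar A,X)\to A$, with the identity as barred component, is a subset of $A$ that provably contains every element. It is therefore slashed to be progressive, and hence slashed to be all of $A$. So $X=|A|$, which shows that the ambient relation is well-founded in $\cS$.

Now let $\phi$ be slashed to be progressive. Then $\vdash\forall x\,\phi(x)$, so the condition $\Vdash\phi(x)$ is progressive on $|A|$. By P3 in $\cS$ it holds everywhere.
\end{proof}

\begin{proposition}\label{prop:pi}
If $T$ contains Cartesian Closure or Local Cartesian Closure, then that axiom is slashed. In the second case, every slashed dependent product is a true one. \textup{[P4, P5]}
\end{proposition}

\begin{proof}
Given $f:B\to A$ and $q:Y\to B$, name the dependent product $(\bar E,\bar\pi,\ol\ev)$ of $\bar q$ along $\bar f$. Write $B_a$ for the fibre of $|f|$ at $a$. Let $|E|$ be the set of triples $(a,e,t)$ in which $a\in|A|$, $e\in\Gamma\bar E$, and $t:B_a\to|Y|$ is a section of $|q|$, subject to
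\begin{equation}\label{eq:pi}
\bar\pi e=\bar a,\qquad \ol{tb}=\ol\ev(e,\bar b)\quad\text{for all }b\in B_a.
\end{equation}
This set is ambient by P5 in $\cS$. Put $\ol{(a,e,t)}=e$, $\pi(a,e,t)=a$ and $\ev((a,e,t),b)=tb$. By \eqref{eq:pi}, $\pi$ and $\ev$ are arrows of $\cF$.

Let $p:Z\to A$, and let $g:Z\times_AB\to Y$ lie over $B$. For $h$ to be a transpose of $g$, its component $\bar h$ must be the transpose of $\bar g$, and then we must have
\[hz=\bigl(pz,\ \bar h\bar z,\ b\mapsto g(z,b)\bigr).\]
This triple satisfies \eqref{eq:pi}, because $\ol{g(z,b)}=\bar g(\bar z,\bar b)=\ol\ev(\bar h\bar z,\bar b)$. So there is exactly one transpose, and transfer applies. The last claim follows from uniqueness up to isomorphism, as in Lemma~\ref{lem:limits}.

Exponentials are the case in which $A=1$ and $q$ is a product projection. There the construction uses only P4.
\end{proof}

For $W$-types we need inductively defined families of ambient sets.

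\begin{lemma}[Gambino and Hyland \cite{GH}]\label{lem:GH}
Suppose $\cS$ satisfies P6, and let $I\xleftarrow{r}M\to L\xrightarrow{o}I$ be ambient functions. For $X$ over $I$, let $GX$ be the set of pairs $(l,t)$ with $l\in L$ and $t:M_l\to X$ such that each $tm$ lies over $rm$. Place $(l,t)$ over $ol$. Then the functor $G$ on $\cS/I$ has an initial algebra.
\end{lemma}

\begin{proof}
Let $V$ and $V'$ be the $W$-types of $M\to L$ and $I\times M\to I\times L$. Write $[-,-]$ for their structure maps, which are bijections, and put $\rho[l,t]=ol$. Define $\alpha:V\to V'$ and $\beta:V\to(V')^I$ recursively by
\[\alpha[l,t]=[(ol,l),\ \alpha t],\qquad\beta[l,t](i)=[(i,l),\ m\mapsto\beta(tm)(rm)].\]
Let $D=\{v\mid\alpha v=\beta(v)(\rho v)\}$. Comparing root labels shows that $\alpha v=\beta(v)(i)$ forces $i=\rho v$. Hence $[l,t]\in D$ exactly when $tm\in D$ and $\rho(tm)=rm$ for all $m$. Thus $(D,\rho)$ is a $G$-algebra.

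Given a $G$-algebra $(Y,y)$, let $Z$ be the set of pairs $(v,k)$ with $v\in V$ and $k:\{*\mid v\in D\}\to Y_{\rho v}$. Make $Z$ an algebra for $M\to L$ by
\[\bigl(l,\ m\mapsto(v_m,k_m)\bigr)\ \longmapsto\ \bigl([l,m\mapsto v_m],\ *\mapsto y(l,m\mapsto k_m(*))\bigr).\]
The projection $Z\to V$ is a homomorphism, so the unique homomorphism $V\to Z$ is a section of it. Sections correspond to maps $D\to Y$ over $I$, and the sections that are homomorphisms correspond to the maps of $G$-algebras. So there is exactly one such map.
\end{proof}

\begin{proposition}
If $T$ contains the axiom of $W$-types, then it is slashed. \textup{[P6]}
\end{proposition}

\begin{proof}
Fix $f:B\to A$. Name an initial algebra $\bar w:P\bar W\to\bar W$ for $\bar f$, and put $I=\Gamma\bar W$. An ambient set $X$ over $I$ is the same thing as an object $(\bar W,X)$ of $\cF$. By \eqref{eq:pi}, the set $|P(\bar W,X)|$ consists of the triples $(a,e,t)$ in which $e\in\Gamma(P\bar W)$ lies over $\bar a$, and $t:B_a\to X$ sends each $b$ to a point over $\ol\ev(e,\bar b)\in I$. Place such a triple over $\bar we$. This defines a functor $G$ as in Lemma~\ref{lem:GH}, with $L$ the set of these pairs $(a,e)$ and $M_{(a,e)}=B_a$. Let $|W|$ be its initial algebra. The structure map and $\bar w$ together form an arrow $w:PW\to W$ of $\cF$.

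Let $y:PY\to Y$ be any algebra in $\cF$. The barred component of a homomorphism $h:W\to Y$ must be the provably unique homomorphism $\bar h$. Completing $\bar h$ to an arrow of $\cF$ amounts to giving a map over $I$ from $|W|$ to
\[Y'=\{(i,v)\in I\times|Y|:\bar hi=\bar v\}.\]
Because $\bar h$ is a homomorphism, $Y'$ is a $G$-algebra under
\[(a,e,t)\longmapsto\bigl(\bar we,\ y(a,(P\bar h)e,\mathrm{pr}_2\circ t)\bigr).\]
Now $Ph$ sends $(a,e,t)$ to $(a,(P\bar h)e,|h|\circ t)$. So $h$ is a homomorphism exactly when the corresponding map $|W|\to Y'$ is a map of $G$-algebras, and there is exactly one of those. Thus $W$ is truly and provably initial, and transfer applies.
\end{proof}

\begin{proposition}
If $T$ contains Replacement of Functions, then that scheme is slashed. \textup{[P7]}
\end{proposition}

\begin{proof}
Suppose $\Vdash\forall x\in A\,\exists!y\in B\,\phi(x,y)$. Name the arrow $\bar f$ that $\phi$ provably defines. For each $x\in|A|$, exactly one $y\in|B|$ has $\Vdash\phi(x,y)$, so unique choice in $\cS$ gives a function $|f|:x\mapsto y$. Since $\vdash\phi(x,y)$, we have $\bar y=\bar f\bar x$. Hence $f$ is an arrow, and $\Vdash\forall x\,\phi(x,fx)$.
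\end{proof}

\begin{proposition}\label{prop:rep}
If $T$ contains Replacement of Contexts, then that scheme is slashed. \textup{[P8]}
\end{proposition}

\begin{proof}
Suppose $\Vdash\forall u\in U\,\exists!\Theta\,\phi(u,\Theta)$, and fix products $U\times K$ for the parameters $K$ as in Lemma~\ref{lem:limits}.

\emph{Naming the family.} Provably, a family with the required fibres exists. The fibres of two such families at any $u$ are uniquely isomorphic. Unique choice, a case of P8, assembles these isomorphisms into an isomorphism of families, which is the only one. So we can name such a family $\bar\Phi$.

\emph{Recording the fibres.} Fix $u\in|U|$, and call an instance $\theta$ of $\Theta$ in $\cF$ a \emph{solution} if $\Vdash\phi(u,\theta)$. By hypothesis, solutions exist and there is exactly one isomorphism in $\cF$ between any two. For a solution $\theta$, provably exactly one list of arrows $i_X:\bar\theta_X\to\bar\Phi_X$ exhibits $\bar\theta$ as the fibre at $\bar u$, because such lists correspond to isomorphisms with that fibre. Name these arrows. The \emph{trace} of $\theta$ is the ambient diagram $|\theta|$ together with the functions
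\[\varepsilon_X:|\theta_X|\to\Gamma\bar\Phi_X,\qquad x\mapsto i_X\bar x.\]
The targets of these functions do not depend on $u$ or $\theta$. So all traces are instances in $\cS$ of one context, with parameters $|K|$ and $\Gamma\bar\Phi_X$.

We claim that the traces of two solutions $\theta,\theta'$ at $u$ are uniquely isomorphic. Let $\tau:\theta\cong\theta'$ be the isomorphism in $\cF$. The uniqueness of $i$ gives $i'_X\bar\tau_X=i_X$. Each $i'_X$ is monic, so for any isomorphism $\sigma:|\theta|\cong|\theta'|$ we have
\[\varepsilon'_X(\sigma_Xx)=\varepsilon_X(x)\quad\Longleftrightarrow\quad\ol{\sigma_Xx}=\bar\tau_X\bar x.\]
Thus $\sigma$ is an isomorphism of traces exactly when $(\bar\tau,\sigma)$ is an isomorphism in $\cF$, that is, exactly when $\sigma=|\tau|$. This proves the claim.

\emph{Assembling the fibres.} Being the trace of a solution at $u$ is definable in $\cS$, by Lemma~\ref{lem:def}. So P8 in $\cS$ gives a family over $|U|$ whose fibre at each $u$ is such a trace. Call its total sets $|\Phi_X|$ and its arrows $|\Phi_g|$, and use its maps $\varepsilon_X$ as the functions $|\Phi_X|\to\Gamma\bar\Phi_X$. At a parameter $K$ this gives back $U\times K$. Each $i_X$ lies over $\bar u$, and for $g:X\to Y$ and $x$ in the fibre at $u$ we have
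\[\varepsilon_Y(\theta_gx)=i_Y\bar\theta_g\bar x=\bar\Phi_gi_X\bar x=\bar\Phi_g\,\varepsilon_X(x).\]
Hence $\Phi$ is a $\Theta$-family over $U$ in $\cF$.

Given $u\in|U|$, take a solution $\theta$ whose trace is the ambient fibre at $u$. The $i_X$ and the inclusions of the ambient fibres form arrows $\theta_X\to\Phi_X$ of $\cF$. They exhibit $\theta$ as the fibre at $u$ both provably and on ambient sets, so this is slashed by Lemma~\ref{lem:limits}. Also $\Vdash\phi(u,\theta)$. Since provably every fibre of $\bar\Phi$ satisfies $\phi$, the conclusion of P8 is slashed.
\end{proof}

\subsection{Impredicative Axioms}

\begin{proposition}
If $T$ asserts that there is a subobject classifier, then this is slashed. \textup{[I1]}
\end{proposition}

\begin{proof}
Over the base theory, $t\in\Omega$ is a subobject classifier exactly when
\begin{enumerate}
\item[(i)] $\forall p,p'\in\Omega\,\bigl((p=t\leftrightarrow p'=t)\to p=p'\bigr)$, and
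\item[(ii)] $\forall S\ \exists p\in\Omega\,(p=t\leftrightarrow\exists x\in S\ \top)$.
\end{enumerate}
For necessity, classify subobjects of $1$. For sufficiency, let $m:S\to A$ be monic. By (i) and (ii) applied to its fibres, the bounded relation $p=t\leftrightarrow\exists x\,(mx=a)$ is the graph of an arrow $A\to\Omega$, and this is the unique classifying arrow.

Name a classifier $(\bar\Omega,\bar t)$, and let $(\Omega_\cS,\true)$ be the ambient one. Put
\[|\Omega|=\{(p,v)\in\Gamma\bar\Omega\times\Omega_\cS: v=\true\to p=\bar t\,\},\qquad\ol{(p,v)}=p,\qquad t=(\bar t,\true).\]
Then $(p,v)=t$ exactly when $v=\true$. Suppose the hypothesis of (i) is slashed for $(p,v)$ and $(p',v')$. Its provability gives $p=p'$, and (i) in $\cS$ gives $v=v'$.

For (ii), let $p$ name the truth value of \corners{$\bar S$ has an element}, and let $v$ be the ambient truth value of ``$|S|$ has an element''. If $x\in|S|$, then $\bar x$ shows that $p=\bar t$. So $(p,v)\in|\Omega|$. The equivalence in (ii) is provable for this element, and each side is slashed exactly when $|S|$ has an element.
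\end{proof}

\begin{proposition}
If $T$ contains Full Separation, then that scheme is slashed. \textup{[I2]}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:def} and I2 in $\cS$, Lemma~\ref{lem:sep} applies to every formula.
\end{proof}

\subsection{Classical Axioms}

\begin{proposition}
If $T$ contains Markov's Principle, then it is slashed. \textup{[C1]}
\end{proposition}

\begin{proof}
Take $2=1+1$, so that $|2|=\{0,1\}$, and suppose $\Vdash\neg\forall n\,(fn=0)$. Then $\exists n\,(\bar fn=\bar1)$ is provable. By Lemma~\ref{lem:names}(c), we can interpret in $\cS$ the names of a stage at which it is proved, late enough that $\bar N$ is provably a natural numbers object. The natural numbers of $\cS$ are standard, so $\bar f\bar n=\bar1$ holds in $\cS$ for some numeral $\bar n$. If $fn=0$, then $\vdash\bar f\bar n=\bar0$, and extending the interpretation to a stage that proves this gives $0=1$ in $\cS$. Therefore $fn=1$.
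\end{proof}

\begin{proposition}
Every provable sentence of the form $\forall\Delta\,\neg\psi$, where $\Delta$ may be empty, is slashed. \textup{[C2, C3, C4]}
\end{proposition}

\begin{proof}
If $\Vdash\psi(c)$, then both $\psi(c)$ and its negation are provable. This contradicts Lemma~\ref{lem:names}(c).
\end{proof}

Every axiom of $T$ is now slashed, so Theorem~\ref{thm:criterion} yields Theorem~\ref{thm:main}. \qed

\section{Conclusion and further questions}

Each optional axiom was slashed using only that axiom, in $T$ and in $\cS$, over the base theory. This is why an arbitrary selection is allowed. When $T$ contains Infinity, the numerical existence property follows at once, since each element of $|N|$ lies over a numeral.

Our treatment of Replacement begins by naming the total family, and so depends on its uniqueness. Collection provides no unique family. The argument therefore does not decide Saving's conjecture \cite[Section 6.2]{Saving} that the structural form of intuitionistic ZF with Collection has the disjunction property.

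\end{document}
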